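\documentclass{amsart}
\usepackage{bm,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bS}[2]{\bm{\Sigma}^{#1}_{#2}}
\newcommand{\bP}[2]{\bm{\Pi}^{#1}_{#2}}
\newcommand{\bD}[2]{\bm{\Delta}^{#1}_{#2}}
\newcommand{\LL}[1]{\mathsf{LL}_{#1}}
\newcommand{\HL}[1]{\mathsf{HL}_{#1}}
\newcommand{\RT}[1]{#1\text{-}\mathsf{RT}}
\newcommand{\DET}[1]{#1\text{-}\mathsf{DET}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\pca}{\bP{1}{1}\text{-}\mathsf{CA}_0}
\newcommand{\ptr}{\bP{1}{1}\text{-}\mathsf{TR}_0}
\newcommand{\TR}[1]{\bP{1}{1}\text{-}\mathsf{TR}(#1)}
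\newcommand{\smi}{\bS{1}{1}\text{-}\mathsf{MI}_0}
\newcommand{\cat}{{}^{\smallfrown}}
\newcommand{\upto}{{\upharpoonright}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\lls}{\LL{\bS{0}{1}}}
\newcommand{\wfind}{\mathsf{wFindL}_{\bP{0}{1}}}
\newcommand{\CB}{\mathsf{C}_{\omega^\omega}}
\newcommand{\CC}{\mathsf{C}_{2^\omega}}
\newcommand{\stCC}{\mathsf{sTC}_{2^\omega}}
\newcommand{\WF}{\mathsf{WF}}

\title{The Logical Strength of the Laver Partition Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Laver Partition Theorem is a consequence of the Galvin-Prikry theorem, and Marcone and Osso asked whether its restriction to open sets is as strong as $\atr$. We show that the restriction to clopen sets already implies $\atr$ over $\rca$. More generally, the two theorems are equivalent at every level of the Borel hierarchy and for analytic sets. We also determine the strength of Miller's dichotomy for Hechler and Laver trees, and we decide the three Weihrauch reductions left open by Marcone and Osso.
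\end{abstract}

\maketitle

\section{Introduction}

The trees that carry Laver's name first appeared in \cite{Laver}, as the conditions of a forcing for Borel's conjecture. A nonempty tree $L\subseteq\omega^{<\omega}$ is a \emph{Laver tree} if each of its nodes has infinitely many immediate successors in $L$, and a \emph{Hechler tree} if each node has all but finitely many. Thus our trees have empty stem. We call $L$ \emph{homogeneous} for $A\subseteq\omega^\omega$ if $[L]\subseteq A$ or $[L]\cap A=\emptyset$. The Laver Partition Theorem provides a homogeneous Laver tree for every Borel set. The same is true of analytic sets, and here $\mathsf{ZFC}$ stops: in the constructible universe the statement fails for a $\bD{1}{2}$ set \cite{BL}.

We are interested in the axioms needed to prove this theorem. We use the notation of Marcone and Osso \cite{MO}, extended to arbitrary pointclasses.

\begin{definition}
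The principle $\LL{\Gamma}$ says that every set in $\Gamma$ has a homogeneous Laver tree. The principle $\HL{\Gamma}$ says that for every $A\in\Gamma$ there is a Hechler tree $H$ with $[H]\subseteq A$ or a Laver tree $L$ with $[L]\cap A=\emptyset$.
\end{definition}

Miller \cite{Miller} proved $\HL{\bP{1}{1}}$ in $\mathsf{ZFC}$ and showed that $\HL{\bS{1}{1}}$ fails in the constructible universe. We write $\RT{\Gamma}$ for the theorem of Galvin and Prikry \cite{GP} restricted to $\Gamma$: for each $A\in\Gamma$ there is an infinite set $X$ whose infinite subsets, viewed as increasing sequences, are all in $A$ or all outside $A$. As observed in \cite{MO}, we have:

\begin{lemma}\label{lem:easy}
Over $\rca$, each of $\RT{\Gamma}$ and $\HL{\Gamma}$ implies $\LL{\Gamma}$.
\end{lemma}
\begin{proof}
The increasing strings with entries in an infinite set form a Laver tree, and every Hechler tree is a Laver tree.
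\end{proof}

Marcone and Osso studied the open and clopen cases. They proved that $\HL{\bD{0}{1}}$, $\HL{\bS{0}{1}}$ and $\HL{\bP{0}{1}}$ are equivalent to $\atr$, and asked whether the same holds for $\lls$. Over $\rca$ their lower bound is $\aca$. Assuming also a finitary choice principle, which follows from $\bS{1}{1}$ induction, they derived $\bD{1}{1}$ comprehension from $\LL{\bD{0}{1}}$ and $\bS{1}{1}$ choice from $\lls$. We know of no other lower bounds for the principles $\LL{\Gamma}$.

The strength of $\RT{\Gamma}$ is known from the work of Solovay \cite{Solovay}, Simpson \cite{Simpson} and Tanaka \cite{Tan89}; see \cite{MOGP} for a level by level computational analysis. The usual reversals exploit the possibility of deleting elements from a homogeneous set, which moves a block of a sequence to an earlier position. A Laver tree allows nothing of the kind. All one can do on a Laver tree is to make the next entry large.

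\subsection{Main results}

We show that this limited freedom is enough. The first item below answers the question of Marcone and Osso.

\begin{theorem}\label{thm:main}
Over $\rca$:
\begin{enumerate}
\item $\LL{\bD{0}{1}}$ and $\LL{\bS{0}{1}}$ are equivalent to $\atr$;
\item for each $n\geq 2$, $\LL{\bD{0}{n}}$ and $\LL{\bS{0}{n}}$ are equivalent to $\pca$;
\item $\LL{\bD{1}{1}}$ is equivalent to $\ptr$;
\item $\LL{\bS{1}{1}}$ is equivalent to $\smi$.
\end{enumerate}
\end{theorem}

Here $\ptr$ and $\smi$ are the theories of $\bP{1}{1}$ transfinite recursion and of monotone $\bS{1}{1}$ inductive definitions. The transfinite Borel classes can also be treated one at a time.

\begin{theorem}\label{thm:levels}
$\atr$ proves that, for every infinite wellorder $\alpha$, each of $\LL{\bD{0}{\alpha}}$, $\LL{\bS{0}{\alpha}}$, $\RT{\bD{0}{\alpha}}$ and $\RT{\bS{0}{\alpha}}$ is equivalent to $\bP{1}{1}$ transfinite recursion along $\alpha$.
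\end{theorem}

Comparing with Theorem \ref{thm:known} below, we see that $\LL{\Gamma}$ and $\RT{\Gamma}$ are equivalent for every class $\Gamma$ in these two theorems. The Hechler-Laver dichotomy behaves differently: it reaches its full strength at the second level, and only on one side.

\begin{theorem}\label{thm:hl}
Over $\rca$, $\HL{\bD{0}{2}}$ and $\HL{\bP{0}{2}}$ are equivalent to $\pca$, while $\HL{\bS{0}{2}}$ and $\HL{\bP{1}{1}}$ are equivalent to $\smi$.
\end{theorem}

The Weihrauch degrees associated with the open case are displayed in \cite[Figure 1]{MO}, where the strictness of three reductions is left undecided. All three are strict (see Figure \ref{fig}).

\begin{theorem}\label{thm:weih}
$\wfind<_{\W}\CB$ and $\lls<_{\W}\CC\star\lls<_{\W}\stCC\star\lls$.
\end{theorem}

\begin{figure}[ht]
\begin{tikzcd}[row sep=small]
 & \stCC\star\lls & \\
\mathsf{sTC}_{\omega^\omega} \arrow[ur] & & \CC\star\lls \arrow[ul,"*"'] \\
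\mathsf{TC}_{\omega^\omega} \arrow[u] \arrow[urr] & & \lls \arrow[u,"*"'] \\
\CB \arrow[u] & \wfind \arrow[l,"*"] \arrow[ur] & \mathsf{UC}_{\omega^\omega} \arrow[l]
\end{tikzcd}
\caption{Each arrow is a strict Weihrauch reduction. The reductions are from \cite{MO}; the strictness of the starred ones is new.}\label{fig}
\end{figure}

\section{Preliminaries}

In arguments within second order arithmetic the set of numbers is called $\N$; elsewhere it is called $\omega$. The code of a string $\sigma$ is $\#\sigma$, and $\preceq$ is the prefix relation. For a function $f$ we put $f^k(i)=f(k+i)$. We write $f\leq g$ for pointwise domination and $f\leq^* g$ for domination at all but finitely many places.

The following fact is used constantly. If $L$ is a Laver tree, $s\in L$ and $h$ is any function, then some $f\in[L]$ extending $s$ has $f(i)\geq h(i)$ for all $i\geq|s|$. The leftmost such $f$ is uniformly computable from $L$, $s$ and $h$.

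\subsection{Theories and pointclasses}

For $\rca$, $\aca$, $\atr$ and $\pca$ we refer to \cite{Simpson}. The classes $\bS{0}{n}$, $\bP{0}{n}$, $\bS{1}{1}$ and $\bP{1}{1}$ are given by formulas with parameters, and a $\bm{\Delta}$ set is given by two equivalent formulas.

For a wellorder $\alpha$, the scheme $\TR{\alpha}$ asserts that for each $\bP{1}{1}$ formula $\theta$ there is a sequence $H=(H_a)_{a\in\alpha}$ with $H_a=\{n:\theta(n,a,H\upto a)\}$. Here $H\upto a$ is the sequence $(H_b)_{b<_\alpha a}$. Using a universal formula, the scheme is a single statement. The theory $\ptr$ is $\aca$ together with $\TR{\alpha}$ for all wellorders $\alpha$.

An operator $\Phi$ on sets is \emph{monotone} if $X\subseteq Y$ implies $\Phi(X)\subseteq\Phi(Y)$. An \emph{iteration} of $\Phi$ along a linear order is a sequence $(X_a)$ such that $X_a=\Phi(X_{<a})$, where $X_{<a}=\bigcup_{b<a}X_b$. Iterations of monotone operators are increasing. An iteration is \emph{complete} if the order has a last element $\top$ and $X_\top=X_{<\top}$. The theory $\smi$ is $\aca$ together with the assertion that every monotone operator for which ``$n\in\Phi(X)$'' is $\bS{1}{1}$ has a complete iteration along some wellorder. (This is often phrased in terms of the prewellordering which compares stages.)

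Borel sets are coded in $\atr$ as follows. Given a wellorder $\gamma$, a \emph{$\gamma$-system} assigns to each $e\in\N$ a level $\ell(e)\in\gamma$ and a description $B_e=\bigcup_i C_{e,i}$. Each $C_{e,i}$ is a finite Boolean combination of basic open sets and of sets $B_{e'}$ of lower level. Membership in $B_e$ is evaluated by arithmetical transfinite recursion, so it is $\bD{1}{1}$. For infinite $\alpha$, the $\bS{0}{\alpha}$ sets are those occurring in an $(\alpha+1)$-system, and a set is $\bD{0}{\alpha}$ if both it and its complement are $\bS{0}{\alpha}$. By Souslin's theorem, which is provable in $\atr$ \cite[Section V.3]{Simpson}, the Borel sets are exactly the $\bD{1}{1}$ sets.

We rely on the following results. As usual, $\DET{\Gamma}$ is determinacy for games on $\N$ with payoff in $\Gamma$.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item Over $\rca$, $\atr$ is equivalent to each of $\DET{\bD{0}{1}}$, $\RT{\bD{0}{1}}$ and $\RT{\bS{0}{1}}$ \cite[Theorems V.8.7 and V.9.7]{Simpson}.
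\item Over $\rca$, $\pca$ is equivalent to each of $\RT{\bD{0}{n}}$ and $\RT{\bS{0}{n}}$ for $n\geq2$ \cite[Theorem VI.6.4]{Simpson}.
\item Over $\atr$, $\ptr$ is equivalent to $\RT{\bD{1}{1}}$, and $\smi$ is equivalent to $\RT{\bS{1}{1}}$ \cite{Tan89} and to $\DET{\bS{0}{2}}$ \cite{Tan91}.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Lemma 4.1 and Theorem 3.2]{MO}}]\label{thm:mo}
Over $\rca$, $\LL{\bD{0}{1}}$ implies $\aca$. The principles $\HL{\bS{0}{1}}$ and $\HL{\bP{0}{1}}$ are provable in $\atr$.
\end{theorem}

We also need some standard facts from \cite{Simpson}. In $\aca$, Kleene's normal form theorem holds (Lemma V.1.4), and no $\bS{1}{1}$ formula defines the class of wellorders (Theorem V.1.9). In $\atr$, each set belongs to a countable coded $\omega$-model of $\aca$ (Theorem VIII.1.13). In $\pca$, each set belongs to a countable coded $\beta$-model, obtained uniformly from its hyperjump, and such models satisfy $\atr$ (Section VII.2).

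\subsection{Weihrauch degrees}

Our references are \cite{BGP} for Weihrauch reducibility and the compositional product $\star$, and \cite{Sacks} for hyperarithmetical theory. The problems $\CB$ and $\CC$ ask for a path through an illfounded subtree of $\omega^{<\omega}$ and of $2^{<\omega}$ respectively, and $\WF$ asks whether a tree is wellfounded. The problem $\stCC$ asks whether a binary tree has a path, and for a path if it has one.

As a problem, $\lls$ maps a code for an open set to the characteristic functions of its homogeneous Laver trees. The problem $\wfind$ asks for a Laver tree inside a closed set which meets the body of every Laver tree, so $\wfind\leq_{\W}\lls$. The remaining problems in Figure \ref{fig} play no role in our proofs.

\section{Bounds on paths and iterations}

The device of replacing ``there is a path'' by ``there is a path dominated by $f$'' comes from the analysis of the Ramsey property in \cite{Solovay} and \cite[Section VI.6]{Simpson}. Here we set up the version that suits Laver trees.

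\begin{definition}
For a tree $T$, let $E(T)$ be the class of strings lying on a path through $T$, and let $E_f(T)$ be the class of strings lying on a path $w\leq^*f$. A set $X$ of strings \emph{passes the test} $(m,j)$ if for every $\sigma\in X$ with $\#\sigma\leq m$ there is $i\leq j$ with $\sigma\cat i\in X$.
\end{definition}

Over $\aca$, $\pca$ is equivalent to the existence of $E(T)$ for every $T$ \cite[Lemma VI.1.1]{Simpson}. In contrast $E_f(T)$ is arithmetical, because by K\H{o}nig's lemma
\begin{equation}\label{eq:ef}
\sigma\in E_f(T)\iff\exists\tau\succeq\sigma\ \forall k\ \exists\rho\leq f^{|\tau|}\upto k\ \ (\tau\cat\rho\in T),
\end{equation}
where $\rho$ ranges over strings of length $k$. Clearly $E_f(T)\subseteq E(T)$, and $E_f(T)$ increases with $T$ and, with respect to $\leq^*$, with $f$. Each string in $E(T)$ or $E_f(T)$ has an immediate successor in the same set.

\begin{lemma}\label{lem:dom}
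The following is provable in $\aca$. Every function $b$ computes a function $b^*$ with this property. Suppose that $E(T)$ exists, and that all but finitely many $\sigma\in E(T)$ have a successor $\sigma\cat i\in E(T)$ with $i\leq b(\#\sigma)$. Then $E_{b^*}(T)=E(T)$.
\end{lemma}
\begin{proof}
Let $F_k$ be the finite set of strings $\tau$ of length $k$ such that $\tau(l)\leq\max\{k,b(\#(\tau\upto l))\}$ for all $l<k$. Put $b^*(k)=\max\{b(\#\tau):\tau\in F_k\}$. Given $\sigma\in E(T)$, let $w$ be the leftmost path of $E(T)$ through $\sigma$. Then $w(l)\leq b(\#(w\upto l))$ for all large $l$. Hence for all large $k$ we have $w\upto k\in F_k$ and $w(k)\leq b^*(k)$.
\end{proof}

Call an iteration $(X_a)$ along a linear order \emph{regular} if for each $x\in\bigcup_aX_a$ there is a least $a$ with $x\in X_a$. Iterations along wellorders are regular. The next lemma is a standard use of pseudohierarchies, as in \cite[Section V.4]{Simpson}.

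\begin{lemma}\label{lem:iter}
The following is provable in $\pca$. Let $\Phi$ be a monotone arithmetical operator.
\begin{enumerate}
\item $\Phi$ has a complete iteration along some wellorder.
\item Let $(X_a)$ be an iteration of $\Phi$ along a wellorder, and let $(Y_b)$ be a complete regular iteration of $\Phi$ along a linear order. Then each $X_a$ is a union of sets of the form $Y_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Carrying a regular iteration of $\Phi$ is a $\bS{1}{1}$ property of linear orders, and every wellorder has it. So some illfounded linear order carries a regular iteration $(X_a)$. Let $I$ be its wellfounded part and let $F=\bigcup_{a\in I}X_a$. By monotonicity $F\subseteq\Phi(F)$. If $x\in\Phi(F)$, then $x\in X_a$ for every $a\notin I$. The complement of $I$ is nonempty and has no least element, so the least $a$ with $x\in X_a$ is in $I$. Thus $\Phi(F)=F$, and $(X_a)_{a\in I}$ followed by $F$ is a complete iteration.

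(2) We use arithmetical transfinite induction on $a$. Let $Z=X_{<a}$ and $J=\{b:Y_b\subseteq Z\}$. Then $J$ is an initial segment, and $Z=\bigcup_{b\in J}Y_b$ by the inductive hypothesis. If $X_a=Z$ we are done. Otherwise pick $x\in\Phi(Z)\setminus Z$. Since $x\in\Phi(Y_\top)=Y_\top$, there is a least $b$ with $x\in Y_b$, and $b\notin J$. Every $b'\notin J$ has $Z\subseteq Y_{<b'}$ and hence $x\in Y_{b'}$. So $b$ is the least element outside $J$. Therefore $Y_{<b}=Z$ and $X_a=Y_b$.
\end{proof}

\section{The reverse mathematics of homogeneous Laver trees}

In Theorem \ref{thm:main}, the implications from the axioms to $\LL{\Gamma}$ follow from Theorem \ref{thm:known} and Lemma \ref{lem:easy}. We prove the reversals in increasing order of strength.

\subsection{Clopen sets}

The colorings in \cite{MO} have a useful side and a useless one, and the extra choice principle is needed there to rule out the latter. We color sequences by the players of a game, so that either color is useful.

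\begin{proposition}\label{prop:clopen}
Over $\rca$, $\LL{\bD{0}{1}}$ implies $\atr$.
\end{proposition}
\begin{proof}
By Theorems \ref{thm:known} and \ref{thm:mo}, it is enough to prove $\DET{\bD{0}{1}}$ working in $\aca$. Fix a game in which the winning sets of both players are given by open codes. The positions with no prefix in either code form a wellfounded tree $W$. Call a minimal string outside $W$ \emph{final}. Every final position has a winner, who wins all plays extending it.

For $p$ in $W$ or final, we define a recursive procedure $V_p$ which reads entries from an input sequence and returns a player.
\begin{itemize}
\item If $p$ is final, $V_p$ reads nothing and returns the winner of $p$.
\item If $p\in W$, $V_p$ reads one entry $m$. It then calls $V_{p\cat0},\dots,V_{p\cat m}$ in this order, each starting from the first unread entry. If at least one call returns the player who is to move at $p$, then $V_p$ returns that player. Otherwise it returns the other player.
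\end{itemize}
We write $V_p(\tau)=P$ if $V_p$ halts after reading exactly $\tau$ and returns $P$. This is a $\bS{0}{1}$ relation.

Each $V_p$ halts on each input $f$. Indeed, let $N$ be the set of pairs $(p,k)$ such that $V_p$ does not halt on $f^k$. If $(p,k)\in N$, then $p\in W$ and one of the finitely many calls does not halt, so $N$ contains a pair $(p\cat j,k')$. If $N$ were nonempty we would obtain a path through $W$.

Hence the set of $f$ on which $V_{\langle\rangle}$ returns player I is clopen. By $\LL{\bD{0}{1}}$ there are a Laver tree $L$ and a player $P$ such that $V_{\langle\rangle}$ returns $P$ on every path of $L$. Note that for all $s\in L$ and all $p$ there is $\tau$ with $s\cat\tau\in L$ and $V_p(\tau)$ defined.

Say that $s\in L$ \emph{certifies} $p$ if $V_p(\tau)=P$ whenever $s\cat\tau\in L$ and $V_p(\tau)$ is defined. The set $Q$ of positions certified by some node exists by arithmetical comprehension. It contains $\langle\rangle$, and $P$ is the winner of every final position in $Q$. Now let $p\in W$ be certified by $s$.

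Suppose that $P$ is to move at $p$. Fix $m$ with $s\cat m\in L$. We claim that $p\cat j\in Q$ for some $j\leq m$. If not, no node certifies any of these positions, so we can successively choose $\tau_0,\dots,\tau_m$ with $s\cat m\cat\tau_0\cat\cdots\cat\tau_j\in L$ and $V_{p\cat j}(\tau_j)$ equal to the opponent of $P$. Then $V_p(m\cat\tau_0\cat\cdots\cat\tau_m)$ is the opponent of $P$, although $s$ certifies $p$.

Suppose that the opponent is to move at $p$. We claim that $p\cat j\in Q$ for every $j$. As $L$ is a Laver tree, there is $m\geq j$ with $s\cat m\in L$. Extend this node to $t=s\cat m\cat\tau_0\cat\cdots\cat\tau_{j-1}\in L$, with each $V_{p\cat i}(\tau_i)$ defined. Then $t$ certifies $p\cat j$. Otherwise we could continue in $L$ so that the call $V_{p\cat j}$ returns the opponent, and then complete the remaining calls. This would make $V_p$ return the opponent.

So $P$ has a strategy which keeps the play in $Q$ until a final position is reached. This strategy is winning.
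\end{proof}

\subsection{Arithmetical sets}

The next coloring is related to those of \cite[Lemma VI.6.1]{Simpson} and \cite[Proposition 4.6]{MO}.

\begin{proposition}\label{prop:arith}
Over $\rca$, $\LL{\bD{0}{2}}$ implies $\pca$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:clopen} we may work in $\atr$. Fix a tree $T$; we show that $E(T)$ exists. Let $D(\sigma,g)$ say that $\sigma\cat w\in[T]$ for some $w\leq g$. This is $\bP{0}{1}$ by K\H{o}nig's lemma. Let $A$ be the $\bD{0}{2}$ set of all $f$ such that, whenever $\#\sigma\leq f(0)$,
\begin{equation}\label{eq:A}
D(\sigma,f^2)\rightarrow\exists i\leq f(1)\ D(\sigma\cat i,f^3).
\end{equation}

Every Laver tree $L$ has a path in $A$. Fix $\langle m\rangle\in L$ and choose $f_0,\dots,f_{m+1}\in[L]$ with $f_k(0)=m$, $f_{k+1}(1)\geq f_k(2)$ and $f_{k+1}^2\geq f_k^2$. Suppose that $w$ witnesses $D(\sigma,f_k^2)$ and that $l>k$. Then $w(0)\leq f_l(1)$, and $w^1$ witnesses $D(\sigma\cat w(0),f_l^3)$. Thus a given $\sigma$ violates \eqref{eq:A} for at most one of our $m+2$ paths. At most $m+1$ strings are relevant, so some $f_k$ is in $A$.

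By $\LL{\bD{0}{2}}$ there is therefore a Laver tree $L$ with $[L]\subseteq A$. For each $\tau$ let $\langle m_\tau,j_\tau\rangle$ be the first node of $L$ of length two with $m_\tau\geq\#\tau$. Consider the finitely branching trees
\[
S_\sigma=\{\rho:\sigma\cat\rho\in T\land\forall l<|\rho|\ \ \rho(l)\leq j_{\sigma\cat(\rho\upto l)}\}.
\]
It suffices to show that $\sigma\in E(T)$ if and only if $S_\sigma$ is infinite. The implication from right to left is K\H{o}nig's lemma.

Conversely, let $\sigma$ lie on a path of $T$, and let $M$ be a countable coded $\omega$-model of $\aca$ containing this path, $T$ and $L$. Suppose that $\tau\cat v\in[T]$ with $v\in M$. There is $f\in[L]\cap M$ extending $\langle m_\tau,j_\tau\rangle$ with $f^2\geq v$. By \eqref{eq:A}, $D(\tau\cat i,f^3)$ holds for some $i\leq j_\tau$, and K\H{o}nig's lemma in $M$ gives a path in $M$ through $\tau\cat i$. Lying on a path in $M$ is a property arithmetical in the code of $M$. So arithmetical induction shows that $S_\sigma$ has nodes of every length.
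\end{proof}

\subsection{Borel sets}

When the recursion is transfinite, the outcome of a test no longer depends monotonically on $f$, and the counting argument above is unavailable. We run pairs of tests along a descending sequence of levels instead, and color a sequence according to the last test that fails.

For a wellorder $\gamma$ and finite $k\geq1$, let $k\cdot\gamma$ be the result of replacing each point of $\gamma$ by $k$ consecutive points. If $\gamma$ has no greatest element, then $\aca$ proves $k\cdot\gamma\cong\gamma$.

\begin{proposition}\label{prop:borel}
The following is provable in $\pca$. If $\lambda$ is a nonempty wellorder with no greatest element, then $\LL{\bD{0}{\lambda}}$ implies $\TR{\lambda}$.
\end{proposition}
\begin{proof}
Let $o$ be the least element of $\lambda$, and adjoin a greatest element $\infty$. By Kleene's normal form theorem it suffices to consider the following situation. We have trees $T(a,Y)$, for $a\in\lambda$, which are uniformly truth-table computable from $Y$ relative to fixed parameters. For $c\leq_\lambda\infty$, a \emph{hierarchy below $c$} is a sequence $H=(H_a)_{a<_\lambda c}$ with $H_a=E(T(a,H\upto a))$. We must find a hierarchy below $\infty$. (The solution of the original recursion is then $\{n:\langle n\rangle\notin H_a\}$ at level $a$.) Hierarchies below $c$ are unique, by transfinite induction.

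For every $f$, arithmetical transfinite recursion gives a unique $H^f$ with
\[
H^f_a=E_f(T(a,H^f\upto a))\qquad(a\in\lambda).
\]
Say that a sequence $H$ \emph{passes the test} $(c,m,j)$ if $H_a$ passes $(m,j)$ for every $a<_\lambda c$ which, as a number, is at most $m$.

We read $f$ as a sequence of blocks $\langle m_k,j_k,m'_k,j'_k,r_k\rangle$. Put $c_0=\infty$. If $c_k\neq o$, let $c_{k+1}$ be the $<_\lambda$-largest element of $\{o\}\cup\{a<_\lambda c_k:a\leq r_k\}$. This sequence descends, so it reaches $c_K=o$ for some $K$. Each block $k<K$ specifies a \emph{left test} $(c_k,m_k,j_k)$ followed by a \emph{right test} $(c_k,m'_k,j'_k)$. Let $B$ be the set of $f$ such that $H^f$ fails one of these $2K$ tests, and the last test it fails is a left test.

The set $B$ is $\bD{0}{\lambda}$. Indeed, by \eqref{eq:ef} the set $\{f:\sigma\in H^f_a\}$ is a countable union of complements of countable unions of finite Boolean combinations of basic open sets and of sets $\{f:\sigma'\in H^f_{a'}\}$ with $a'<_\lambda a$. So all these sets belong to one $(2\cdot\lambda)$-system, and $2\cdot\lambda\cong\lambda$. The list of tests depends on a finite prefix of $f$, and each test involves finitely many statements $\sigma\in H^f_a$. Hence $B$ and its complement are countable unions of finite Boolean combinations of basic open sets and sets of the system.

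Let $L$ be a Laver tree homogeneous for $B$. Let $M$ be a countable coded $\beta$-model containing $L$, $\lambda$ and the parameters. For $T\in M$, $E(T)$ is the set of strings lying on a path in $M$. So the statement ``$M$ contains a hierarchy below $c$'' is arithmetical in the code of $M$. We show that it holds for all $c$. Suppose not, and let $c$ be the least counterexample; clearly $c\neq o$.

For each $a<_\lambda c$ the hierarchy below $a$ is in $M$, and so is the tree $T_a$ obtained by substituting it for $Y$ in $T(a,Y)$. Therefore $H=(E(T_a))_{a<_\lambda c}$ exists. It is the hierarchy below $c$, and $H\notin M$. By transfinite induction, for every $f$,
\begin{equation}\label{eq:correct}
\text{if $E_f(T_a)=E(T_a)$ for all $a<_\lambda c$, then $H^f\upto c=H$.}
\end{equation}
Fix $h$ which eventually dominates every function in $M$. Then $H^f\upto c=H$ whenever $f\geq^*h$.

\begin{claim}
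Let $s\in L$.
\begin{enumerate}
\item For every $c'\leq_\lambda c$ there is $s\cat\langle m,j\rangle\in L$ such that $H$ passes $(c',m,j)$.
\item There is $s\cat\langle m,j\rangle\in L$ such that $H$ fails $(c,m,j)$.
\end{enumerate}
\end{claim}

For (1), fix $m$ with $s\cat m\in L$. The test involves finitely many pairs $(a,\sigma)$ with $\sigma\in H_a$, and each such $\sigma$ has an immediate successor in $H_a$. So every large enough $j$ works.

Suppose that (2) fails. Let $b(n)=j$, where $\langle m,j\rangle$ is the first pair with $m\geq n$ and $s\cat\langle m,j\rangle\in L$. Then $b\in M$. For $a<_\lambda c$, every $\sigma\in H_a$ with $\#\sigma\geq a$ has a successor $\sigma\cat i\in H_a$ with $i\leq b(\#\sigma)$. By Lemma \ref{lem:dom} and \eqref{eq:correct}, $H=H^{b^*}\upto c$. But $b^*\in M$ and $M$ satisfies $\atr$, so $H\in M$. This contradiction proves the Claim.

We now find $s\in L$ consisting of $k$ blocks and such that $c_k=c$. Start from the root. As long as $c<_\lambda c_k$, append a block in $L$ whose entry $r_k$ is at least the number $c$. This ensures $c\leq_\lambda c_{k+1}<_\lambda c_k$, so the process terminates.

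By the Claim we can append to $s$, within $L$, a block for which $H$ fails the left test and passes the right test. Alternatively, we can append a block for which $H$ fails the right test. In both cases, continue with blocks for which $H$ passes both tests, until the level $o$ is reached. Then extend the two resulting nodes to paths $f,f'\in[L]$ which eventually dominate $h$.

The tests from block $k$ onwards involve only levels below $c$, where $H^f$ and $H^{f'}$ agree with $H$. So the last failed test is a left test for $f$ and a right test for $f'$, whatever the outcome of the earlier tests. Thus $f\in B$ and $f'\notin B$, contradicting the homogeneity of $L$.
\end{proof}

For Theorem \ref{thm:levels} we need a matching upper bound. The proof is the induction of Galvin and Prikry, with one $\beta$-model for each level as in \cite[Lemma VI.6.2]{Simpson}. Earlier transfinite bounds are in \cite{Solovay,Tan89,MOGP}.

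Every infinite wellorder $\alpha$ has the form $\lambda+n$, where $n$ is finite and $\lambda$ is nonempty with no greatest element. Both $\alpha$ and $k\cdot(\alpha+1)$ lie between $\lambda$ and $\lambda+\lambda$. Applying $\TR{\lambda}$ twice gives $\TR{\lambda+\lambda}$, so
\begin{equation}\label{eq:tr}
\TR{\lambda}\leftrightarrow\TR{\alpha}\leftrightarrow\TR{k\cdot(\alpha+1)}.
\end{equation}

\begin{proposition}\label{prop:upper}
The following is provable in $\atr$. If $\alpha$ is an infinite wellorder, then $\TR{\alpha}$ implies $\RT{\bS{0}{\alpha}}$.
\end{proposition}
\begin{proof}
The hypothesis gives $\pca$. We identify infinite sets with their increasing enumerations. For $s$ finite and $X$ infinite, let $[s,X]$ consist of the sets $s\cup Y$ with $Y\subseteq X$ infinite and above $s$. Say that $X$ \emph{decides} a Borel set $C$ if for every $s$ there is $n$ such that $[s,X\setminus n]$ is included in $C$ or disjoint from $C$. Here $X\setminus n=\{x\in X:x\geq n\}$. The sets decided by $X$ include the basic open sets and are closed under finite Boolean combinations. They are also decided by every infinite $X'\subseteq^*X$.

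Fix an $(\alpha+1)$-system. We build a $\subseteq^*$-decreasing sequence of infinite sets $X_a$ such that $X_a$ decides each $B_e$ of level at most $a$. At stage $a$, define arithmetically an infinite $X$ almost included in all the earlier sets. List the sets $C_{e,i}$ with $\ell(e)=a$ as $D_0,D_1,\dots$; they are all decided by $X$.

Using a hyperjump, choose $x_0<x_1<\cdots$ in $X$ so that $[t,X\setminus x_{k+1}]$ is included in or disjoint from $D_i$ whenever $i\leq k$ and $t\subseteq[0,x_k]$. Let $X'=\{x_k:k\in\N\}$. If $Y\subseteq X'$ is infinite and above $s$, then $s\cup Y\in D_i$ if and only if there is $k\geq i$ with $s\subseteq[0,x_k]$ and
\[
[(s\cup Y)\cap[0,x_k],\,X\setminus x_{k+1}]\subseteq D_i.
\]
So, for $\ell(e)=a$, the set $O_{e,s}$ of those $Y$ for which $s\cup Y\in B_e$ is relatively open. Codes for these open sets are uniformly arithmetical in the same hyperjump.

Another hyperjump gives a countable coded $\beta$-model containing $X'$ and these codes. It satisfies $\RT{\bS{0}{1}}$ and is correct about homogeneity. Taking least indices in this model, choose infinite sets $X'\supseteq Y_0\supseteq Y_1\supseteq\cdots$ such that, if $(e,s)$ is the $n$-th pair with $\ell(e)=a$, then $Y_n$ is above $s$ and homogeneous for $O_{e,s}$. Define arithmetically an infinite $X_a\subseteq X'$ almost included in every $Y_n$. It decides all $B_e$ of level at most $a$.

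Each stage consists of a fixed finite number of hyperjumps and arithmetical operations, so the sequence $(X_a)$ exists by \eqref{eq:tr}. The property required of $X_a$ is arithmetical in a $\bP{1}{1}$ predicate, so its verification by transfinite induction is available in $\pca$. Finally, the last set of the sequence decides every $B_e$. Taking $s=\emptyset$ yields a homogeneous set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levels} and of Theorem \ref{thm:main}(3)]
By Proposition \ref{prop:upper} and Lemma \ref{lem:easy}, $\TR{\alpha}$ implies the four principles in Theorem \ref{thm:levels}, and each of them implies $\LL{\bD{0}{\alpha}}$. The latter gives $\pca$ by Proposition \ref{prop:arith}, and then $\TR{\alpha}$ by Proposition \ref{prop:borel} and \eqref{eq:tr}.

The principle $\LL{\bD{1}{1}}$ implies $\atr$ by Proposition \ref{prop:clopen}. Hence it implies $\LL{\bD{0}{\alpha}}$ for all infinite wellorders $\alpha$, and so $\ptr$.
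\end{proof}

\subsection{Analytic sets}

Monotonicity is available again for inductive definitions, and we can return to a single test. The next result completes the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:analytic}
Over $\rca$, $\LL{\bS{1}{1}}$ implies $\smi$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:arith} we may work in $\pca$. Let $\Theta$ be a monotone $\bS{1}{1}$ operator, and write $n\in\Theta(Y)$ in the normal form $\exists g\,\forall k\,R(n,Y\upto k,g\upto k)$.

For a set $X$ of strings, let the tree $T(X)$ consist of $\langle\rangle$ and the following strings $\langle n\rangle\cat\tau$. The string $\tau$ codes, entry by entry, a binary string $y$ and a string $u$ such that $R(n,y\upto k,u\upto k)$ holds for all $k\leq|\tau|$, and $\langle i\rangle\in X$ whenever $y(i)=1$. Then $T(X)$ increases with $X$. Since $\Theta$ is monotone,
\[
\langle n\rangle\in E(T(X))\iff n\in\Theta(\{i:\langle i\rangle\in X\}).
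\]
It therefore suffices to find a complete iteration of $\Psi(X)=E(T(X))$ along a wellorder. We approximate $\Psi$ by the monotone arithmetical operators $\Psi_f(X)=E_f(T(X))$.

Let $A$ be the set of $f$ such that $\Psi_f$ has a complete regular iteration, along some linear order, all of whose terms pass the test $(f(0),f(1))$. This set is $\bS{1}{1}$. Passing a test is preserved under unions, so Lemma \ref{lem:iter}(2) gives:
\begin{itemize}
\item[($*$)] if $f\in A$, then every term of every iteration of $\Psi_f$ along a wellorder passes the test $(f(0),f(1))$.
\end{itemize}

We first show that every Laver tree $L$ has a path in $A$. Fix $\langle m\rangle\in L$ and choose $f_0\leq f_1\leq\cdots$ in $[L]$ with $f_k(0)=m$ and $f_k(1)\geq k$. Apply Lemma \ref{lem:iter}(1) to the operator which acts as $\Psi_{f_k}$ on the $k$-th column of its argument. We obtain complete iterations $(X^k_a)_a$ of all the $\Psi_{f_k}$ along a single wellorder. By transfinite induction, $X^k_a\subseteq X^l_a$ when $k\leq l$.

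Consider the finitely many $\sigma$ with $\#\sigma\leq m$ which belong to some $X^k_a$. For each of them let $a_\sigma$ be the least $a$ for which this happens for some $k$. Choose $k_\sigma$ with $\sigma\in X^{k_\sigma}_{a_\sigma}$, and $i_\sigma$ with $\sigma\cat i_\sigma\in X^{k_\sigma}_{a_\sigma}$. Let $k$ exceed all the $k_\sigma$ and $i_\sigma$. If $\#\sigma\leq m$ and $\sigma\in X^k_a$, then $a\geq a_\sigma$. Hence $\sigma\cat i_\sigma\in X^k_a$, and $i_\sigma\leq f_k(1)$. So $(X^k_a)_a$ witnesses that $f_k\in A$.

By $\LL{\bS{1}{1}}$ there is therefore a Laver tree $L$ with $[L]\subseteq A$. For each $n$ let $\langle m_n,b(n)\rangle$ be the first node of $L$ of length two with $m_n\geq n$. Let $h=b^*$, and let $(X_a)$ be a complete iteration of $\Psi_h$ along a wellorder. We claim that it is also an iteration of $\Psi$.

Otherwise, by $\bS{1}{1}$ comprehension, there is a least $a$ with $X_a\neq\Psi(X_{<a})$. Put $T=T(X_{<a})$. Let $\sigma\in E(T)$, let $n=\#\sigma$, and let $w$ be a path of $T$ through $\sigma$. Choose $f\in[L]$ extending $\langle m_n,b(n)\rangle$ with $f\geq^*h$ and $f\geq^*w$. For $a'<a$ we have
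\[
X_{a'}=\Psi_h(X_{<a'})\subseteq\Psi_f(X_{<a'})\subseteq\Psi(X_{<a'})=X_{a'}.
\]
So $(X_{a'})_{a'<a}$ followed by $E_f(T)$ is an iteration of $\Psi_f$ along a wellorder. Its last term contains $\sigma$. By ($*$) there is $i\leq b(\#\sigma)$ with $\sigma\cat i\in E_f(T)\subseteq E(T)$.

As $\sigma\in E(T)$ was arbitrary, Lemma \ref{lem:dom} gives $E_h(T)=E(T)$. This says that $X_a=\Psi(X_{<a})$, a contradiction.
\end{proof}

\subsection{The Hechler-Laver dichotomy}

The fusion of Hechler trees, the game and the coding by parity used in this subsection all come from \cite{Miller}.

\begin{lemma}\label{lem:hlpi}
$\pca$ proves $\HL{\bP{0}{2}}$.
\end{lemma}
\begin{proof}
Let $A=\bigcap_nU_n$ with each $U_n$ open, and put $U_n/s=\{g:s\cat g\in U_n\}$. Let $M$ be a countable coded $\beta$-model containing the sequence of codes. Let $P$ be the set of $s$ such that, for some $n$, some Laver tree has body disjoint from $U_n/s$. This is a $\bS{1}{1}$ condition, so $P$ exists and we can select witnesses $L_s\in M$ for $s\in P$. By $\HL{\bP{0}{1}}$ one of two cases occurs.

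In the first case there is a Laver tree $L$ all of whose paths have a prefix in $P$. For each minimal $s\in L\cap P$, replace the part of $L$ above $s$ by $s\cat L_s$. The result is a Laver tree with body disjoint from $A$.

In the second case there is a Hechler tree $H$ with no node in $P$. For $s\in H$, $\HL{\bS{0}{1}}$ in $M$ gives a Hechler tree $H_s\in M$ with $[H_s]\subseteq U_{|s|}/s$; take the one with least index. Let
\[
K=\{t\in H:\forall s\preceq t\ \ (t\in s\cat H_s)\}.
\]
The immediate successors of a node of $K$ are subject to finitely many cofinite constraints, so $K$ is a Hechler tree. If $f\in[K]$, then $f^n\in[H_{f\upto n}]$ and so $f\in U_n$ for every $n$. Thus $[K]\subseteq A$.
\end{proof}

\begin{lemma}\label{lem:hlsigma}
Over $\aca$, $\DET{\bS{0}{2}}$ implies $\HL{\bS{0}{2}}$, which implies $\HL{\bP{1}{1}}$.
\end{lemma}
\begin{proof}
Let $A$ be $\bS{0}{2}$. In round $k$ player I plays $n_k$ and player II answers with $m_k$. Player I wins if $(n_k+m_k)_k\in A$. If I has a winning strategy, the strings of sums arising from it form a Hechler tree with body included in $A$.

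Suppose that II has a winning strategy. We build a tree by recursion, attaching to each node a position consistent with the strategy. From such a position, the sums $n+m$, where $m$ is the answer to $n$, form an infinite set. Use these as immediate successors, and attach to each the position given by the least $n$ producing it. We obtain a Laver tree whose paths come from plays won by II, and so avoid $A$.

For the second implication let $A$ be $\bP{1}{1}$. Coding witnesses by binary sequences with infinitely many $1$'s, we write the complement of $A$ as the projection of a $\bP{0}{2}$ set $G\subseteq\N^\N\times2^\N$. Apply $\HL{\bS{0}{2}}$ to $A'=\{2f+y:y\in2^\N\land(f,y)\notin G\}$.

If $H'$ is a Hechler tree with $[H']\subseteq A'$, then $\{s:\forall\tau\in2^{|s|}\ (2s+\tau\in H')\}$ is a Hechler tree with body included in $A$. If $L'$ is a Laver tree with $[L']\cap A'=\emptyset$, thin it so that no node has both $2i$ and $2i+1$ among its successors. Halving all entries, rounding down, is then injective on $L'$, and its image $L$ is a Laver tree. Each $f\in[L]$ comes from some $2f+y\in[L']$. So $(f,y)\in G$ and $f\notin A$.
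\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hl}]
Each of the four principles implies $\LL{\bD{0}{2}}$, and hence $\pca$. Together with Lemma \ref{lem:hlpi} this gives the first assertion. For the second, Theorem \ref{thm:known}(3), Lemma \ref{lem:hlsigma}, Lemma \ref{lem:easy} and Proposition \ref{prop:analytic} give the cycle
\[
\smi\rightarrow\DET{\bS{0}{2}}\rightarrow\HL{\bS{0}{2}}\rightarrow\HL{\bP{1}{1}}\rightarrow\LL{\bS{1}{1}}\rightarrow\smi.\qedhere
\]
\end{proof}

\section{Separations in the Weihrauch degrees}

Our separations rest on the effective form of the dichotomy for open sets.

\begin{theorem}[{\cite[Theorem 3.1]{MO}}]\label{thm:eff}
If $p$ codes an open set $A$, then there is a $\Delta^1_1(p)$ Laver tree with body included in $A$, or a Hechler tree with body disjoint from $A$.
\end{theorem}

We apply it together with a variant of the coding of Laver trees in \cite{MO}, in which nodes are added one at a time.

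\begin{lemma}\label{lem:code}
There is a computable map $f\mapsto L(f)$ from $\omega^\omega$ to Laver trees with the following property. For every Laver (resp.\ Hechler) tree $S$ there is a Laver (resp.\ Hechler) tree $S^+$ such that $L(f)\subseteq S$ for all $f\in[S^+]$.
\end{lemma}
\begin{proof}
List the nonempty strings computably as $u_0,u_1,\dots$, so that each comes after its nonempty proper prefixes and $v\cat i$ comes before $v\cat(i+1)$. Put $e_f(\langle\rangle)=\langle\rangle$. If $u_k=v\cat i$, put $e_f(u_k)=e_f(v)\cat(d+f(k))$. Here $d=0$ if $i=0$, and otherwise $d$ is one more than the last entry of $e_f(v\cat(i-1))$. The range $L(f)$ of $e_f$ is a Laver tree. It is uniformly computable from $f$, because successors are added in increasing order.

Let $S^+$ consist of the strings $f\upto k$ such that $e_f(u_l)\in S$ for all $l<k$. Such a string determines $d$ and the node $e_f(v)\in S$ used at step $k$. So infinitely many (resp.\ cofinitely many) values of $f(k)$ keep us in $S^+$.
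\end{proof}

Inseparable $\Pi^1_1$ sets were used to separate Weihrauch degrees at this level in \cite{KMP}.

\begin{proposition}\label{prop:cb}
$\CB\nleq_{\W}\lls$.
\end{proposition}
\begin{proof}
Fix disjoint $\Pi^1_1$ sets $P_0,P_1\subseteq\omega$ which no $\Delta^1_1$ set separates. Call $z\in2^\omega$ a \emph{separator} if it takes the value $k$ on $P_k$ for $k<2$. The separators form a nonempty $\Sigma^1_1$ class, so there is a computable illfounded tree whose paths uniformly compute separators.

A reduction applied to this tree gives an open set $A$ with a computable code, and a Turing functional $\Phi$ such that $\Phi(L)$ is a separator for every Laver tree $L$ homogeneous for $A$. No such $L$ is $\Delta^1_1$. By Theorem \ref{thm:eff} there is a Hechler tree $H$ with $[H]\cap A=\emptyset$. Thus $\Phi(L(f))$ is a separator for every $f\in[H^+]$.

For $k<2$, let $Q_k$ be the set of $n$ for which there is a Hechler tree $K$ such that no $f\in[K]$ has $\Phi(L(f))(n)=1-k$. The condition on $K$ says that none of its nodes produces this computation, so $Q_k$ is $\Sigma^1_1$. The tree $H^+$ witnesses $P_k\subseteq Q_k$.

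The sets $Q_0$ and $Q_1$ are disjoint. Otherwise two witnesses for the same $n$ would have a common path $f$ with $H^+$, and $\Phi(L(f))(n)$ would be neither $0$ nor $1$. By $\Sigma^1_1$ separation some $\Delta^1_1$ set separates $Q_0$ from $Q_1$, and hence $P_0$ from $P_1$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:wf}
$\WF\nleq_{\W}\CC\star\lls$.
\end{proposition}
\begin{proof}
Suppose there is a reduction. From a tree $T$ it computes an open set $A_T$. From $T$ and any Laver tree $L$ homogeneous for $A_T$ it computes an infinite binary tree. From $T$, $L$ and any path of this binary tree it decides whether $T$ is illfounded.

Let $R(T,L)$ be the $\Sigma^0_1$ statement that, for some $k$, each binary string of length $k$ is either seen to be outside the binary tree or already produces the answer ``illfounded''. By compactness, if $L$ is homogeneous for $A_T$, then $R(T,L)$ holds exactly when $T$ is illfounded. We claim that $T$ is illfounded if and only if at least one of the following holds:
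\begin{itemize}
\item[(a)] some Laver tree $L\in\Delta^1_1(T)$ satisfies $[L]\subseteq A_T$ and $R(T,L)$;
\item[(b)] every Laver tree has a path $f$ such that $R(T,L(f))$.
\end{itemize}

Clearly (a) implies that $T$ is illfounded. If (b) holds, take a Laver tree $S$ homogeneous for $A_T$ and apply (b) to $S^+$. The resulting $L(f)\subseteq S$ is homogeneous and satisfies $R(T,L(f))$, so $T$ is illfounded.

Conversely, suppose that $T$ is illfounded and (a) fails. By Theorem \ref{thm:eff} there is a Hechler tree $H$ with $[H]\cap A_T=\emptyset$. Then $R(T,L(f))$ holds for every $f\in[H^+]$. Every Laver tree shares a path with the Hechler tree $H^+$, so (b) holds.

Condition (a) is $\Pi^1_1$, since this class is closed under existential quantification over $\Delta^1_1(T)$. Condition (b) is $\Pi^1_1$, since the existence of the path $f$ is witnessed by a node. So the set of illfounded trees is $\Pi^1_1$, which is false.
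\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weih}]
The three reductions are in \cite{MO}. It is also shown there that $\CB\leq_{\W}\CC\star\lls$ (Lemma 5.12), and that $\WF\leq_{\W}\mathsf{LPO}\star\lls$ (Corollary 5.13). The latter gives $\WF\leq_{\W}\stCC\star\lls$. Since $\wfind\leq_{\W}\lls$, Proposition \ref{prop:cb} shows that the first two reductions are strict. Proposition \ref{prop:wf} shows that the third one is.
\end{proof}

\end{document}
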